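\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}
\usepackage[margin=1.35in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\X}{\mathbf X}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[The multi-layer stochastic heat equation]{The multi-layer stochastic heat equation\\ via the centre of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Connell and Warren that the chaos series defining the multi-layer stochastic heat equation converge in $L^2$. The proof uses only the motion of the centre of mass of the non-intersecting Brownian bridges, and gives explicit bounds which are uniform in the endpoints.
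\end{abstract}

\maketitle

\section{Introduction and summary}

Let $W$ be space-time white noise on $[0,\infty)\times\R$, and write
$$p(t,x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t},\qquad \Delta_k(t)=\{0<t_1<\cdots<t_k<t\}.$$
For $n\ge1$, $t>0$ and $x,y\in\R$, O'Connell and Warren~\cite{ow} introduced the partition function
\begin{multline}\label{Z}
Z_n(t,x,y)=p(t,x,y)^n\Big(1+\sum_{k=1}^\infty\int_{\Delta_k(t)}\int_{\R^k}R_k((t_1,v_1),\ldots,(t_k,v_k))\\
\times W(dt_1,dv_1)\cdots W(dt_k,dv_k)\Big).
\end{multline}
Here $R_k$ is the $k$-point correlation function of $n$ non-intersecting Brownian bridges from $(0,x)$ to $(t,y)$; its definition is recalled in Section~\ref{nibm}. The first layer $Z_1$ solves the stochastic heat equation $\partial_tu=\frac12\partial_y^2u+u\dot W$ with initial condition $\delta(x-y)$. Together, the layers describe the KPZ line ensemble~\cite{ch,nica}.

The first main result of~\cite{ow}, Theorem 1.2 there, is that the series \eqref{Z} converges. We will prove it in the following quantitative form, in which $\|\cdot\|$ is the norm of $L^2(\Delta_k(t)\times\R^k)$.

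\begin{thm}\label{main}
For all $n\ge1$, $t>0$ and $x,y\in\R$, the series \eqref{Z} converges in $L^2(W)$. Indeed, for every $k\ge1$,
\begin{equation}\label{bound}
\|R_k\|^2\le\frac{\sqrt\pi\,(n^5t/2)^{k/2}}{\Gamma((k+1)/2)}.
\end{equation}
The same bound holds for $n$ non-intersecting bridges with arbitrary starting and ending positions, distinct or not.
\end{thm}

The proof in~\cite{ow} identifies $1+\sum_k\|R_k\|^2$ with an exponential moment of the intersection local time between two independent copies of the system of bridges. Absolute continuity and time reversal reduce the problem to Dyson Brownian motion. The local time is then controlled using Tanaka's formula, Weyl's eigenvalue inequalities and an induction over the singular drift terms. Lun and Warren~\cite{lw}, in proving the continuity and strict positivity of $Z_n$, rely on these local time results to bound $\|R_k\|$. Corwin and Nica~\cite{cn} and Nica~\cite{nica} quote them as well, and develop analogous estimates for non-intersecting random walks. Although $R_k$ is a determinant, it is pointed out in~\cite{cn} that for $n\ge2$ the kernel has singularities which are not square integrable.

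Our argument needs no local times, stochastic differential equations or correlation kernels. Translating all of the paths by the same function of time does not affect whether they intersect. As a result, their centre of mass is an ordinary Brownian bridge, with variance parameter $1/n$, independent of their relative positions. Each of the densities which make up $R_k$ is therefore a mixture of translates of one Gaussian density, and is bounded by the maximum of that density. What remains is the integral familiar from the case $n=1$ (see, for example,~\cite{akq}).

The ingredients are not new. The independence of the centre of mass is well known: in Dyson's matrix model~\cite{dyson} it is the independence of the trace and the traceless part. The closest argument we know is that of Chulaevsky~\cite[Sections 2 and 3]{chu}, who bounds the concentration of the eigenvalues of a random Schr\"odinger operator by conditioning on the fluctuations of a Gaussian potential about its sample mean. We use this device at $k$ times simultaneously. To our knowledge it has not previously been applied to the series \eqref{Z}. We do not claim that the dependence on $n$ in \eqref{bound} is optimal.

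The paper is arranged as follows. Section~\ref{nibm} recalls the definition of the bridges and separates off their centre of mass. Theorem~\ref{main} is proved in Section~\ref{pf}. In Section~\ref{ends}, which is not needed for that proof, we recover the two other results for which the local time estimate is used in~\cite{ow}: a uniform second moment bound, and $L^2$-continuity up to the boundary of the Weyl chamber.

\section{Non-intersecting Brownian motions}\label{nibm}

We begin with the definitions, which are those of~\cite[Section 2]{ow}. Let
$$\Lambda_n=\{\z\in\R^n:\ z^1\ge\cdots\ge z^n\},\qquad h(\z)=\prod_{i<j}(z^i-z^j).$$
Dyson Brownian motion has transition density
\begin{equation}\label{q}
q(s,\z,\w)=\frac{\det[p(s,z^i,w^j)]_{i,j=1}^n}{h(\z)h(\w)}
\end{equation}
with respect to $h(\w)^2d\w$. When some coordinates coincide, $q$ is defined by continuity. This is possible by the Harish-Chandra/Itzykson--Zuber formula~\cite{hc,iz}, which states that
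$$q(s,\z,\w)=\frac{(2\pi)^{-n/2}s^{-n^2/2}}{\prod_{j=1}^{n-1}j!}\int_{U(n)}e^{-\operatorname{tr}(D_\z-UD_\w U^*)^2/2s}\,dU,$$
where $D_\z$ is the diagonal matrix with entries $z^i$ and $dU$ is the Haar probability measure. In particular, $q(s,\cdot,\cdot)$ is continuous, strictly positive and bounded on $\Lambda_n\times\Lambda_n$.

For $\x,\y\in\Lambda_n$, the system of non-intersecting Brownian bridges $\X=(X^1,\ldots,X^n)$ from $(0,\x)$ to $(t,\y)$ is the Markov bridge of Dyson Brownian motion. Explicitly, fix $(t_1,\ldots,t_k)\in\Delta_k(t)$ and put
$$t_0=0,\qquad t_{k+1}=t,\qquad s_j=t_{j+1}-t_j\quad(0\le j\le k).$$
Then $(\X_{t_1},\ldots,\X_{t_k})$ has the probability density
\begin{equation}\label{f}
f(\z_1,\ldots,\z_k)=\frac1{q(t,\x,\y)}\prod_{j=0}^kq(s_j,\z_j,\z_{j+1})\prod_{j=1}^kh(\z_j)^2
\end{equation}
on $\Lambda_n^k$, where $\z_0=\x$ and $\z_{k+1}=\y$. The correlation function $R_k((t_1,v_1),\ldots,(t_k,v_k))$ is the sum, over $(i_1,\ldots,i_k)\in\{1,\ldots,n\}^k$, of the densities of $(X^{i_1}_{t_1},\ldots,X^{i_k}_{t_k})$ at the point $v=(v_1,\ldots,v_k)$. The series \eqref{Z} corresponds to $\x=x\1$ and $\y=y\1$, where $\1=(1,\ldots,1)$.

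For $\z\in\R^n$, write $\bar\z=(z^1+\cdots+z^n)/n$ for the centre of mass and $\hat\z=\z-\bar\z\1$ for the vector of relative positions.

\begin{lem}\label{com}
For all $\x,\y\in\Lambda_n$, the vector $(\bar\X_{t_1},\ldots,\bar\X_{t_k})$ is independent of $(\hat\X_{t_1},\ldots,\hat\X_{t_k})$, and has a density $g$ on $\R^k$ which satisfies
\begin{equation}\label{G}
g\le G_k:=\Big(\frac n{2\pi}\Big)^{k/2}\Big(\frac t{s_0s_1\cdots s_k}\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
For any permutation $\sigma$ of the coordinates, $\hat\z-\sigma\hat\w$ is orthogonal to $\1$, so
$$|\z-\sigma\w|^2=n(\bar\z-\bar\w)^2+|\hat\z-\sigma\hat\w|^2.$$
The determinant in \eqref{q} is a signed sum of the terms $(2\pi s)^{-n/2}e^{-|\z-\sigma\w|^2/2s}$, and $h(\z)=h(\hat\z)$. Hence
\begin{equation}\label{split}
q(s,\z,\w)=e^{-n(\bar\z-\bar\w)^2/2s}\,q(s,\hat\z,\hat\w),
\end{equation}
first in the interior of $\Lambda_n\times\Lambda_n$ and then everywhere by continuity.

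The linear change of variables $\z\mapsto(\bar\z,\hat\z)$ has constant Jacobian and maps $\Lambda_n$ onto the product $\R\times\{\z\in\Lambda_n:\bar\z=0\}$. Put $a_j=\bar\z_j$, so that $a_0=\bar\x$ and $a_{k+1}=\bar\y$. By \eqref{split}, the density \eqref{f} is the product of $\prod_{j=0}^ke^{-n(a_{j+1}-a_j)^2/2s_j}$ and a function of $(\hat\z_1,\ldots,\hat\z_k)$ alone. This proves the independence. Normalising the first factor, we obtain the Brownian bridge density
\begin{align*}
g(a_1,\ldots,a_k)&=\frac{\prod_{j=0}^kp(s_j/n,a_j,a_{j+1})}{p(t/n,a_0,a_{k+1})}\\
&=G_k\exp\bigg(\frac n2\Big[\frac{(a_{k+1}-a_0)^2}t-\sum_{j=0}^k\frac{(a_{j+1}-a_j)^2}{s_j}\Big]\bigg).
\end{align*}
Since $\sum_js_j=t$, the exponent is at most zero by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

Let $\x,\y\in\Lambda_n$ be arbitrary, and fix $(t_1,\ldots,t_k)\in\Delta_k(t)$. For any indices $i_1,\ldots,i_k$ we have
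$$(X^{i_1}_{t_1},\ldots,X^{i_k}_{t_k})=(\bar\X_{t_1},\ldots,\bar\X_{t_k})+\xi,\qquad\text{where}\quad\xi=(\hat X^{i_1}_{t_1},\ldots,\hat X^{i_k}_{t_k}).$$
By Lemma~\ref{com} the two summands are independent, so their sum has the continuous density $v\mapsto\E\,g(v-\xi)$, which is at most $G_k$. Thus $R_k$ is a sum of $n^k$ probability densities, each bounded by $G_k$, and
\begin{equation}\label{sup}
0\le R_k\le n^kG_k,\qquad\int_{\R^k}R_k\,dv=n^k.
\end{equation}
It follows that $\int_{\R^k}R_k^2\,dv\le n^{2k}G_k$. We now integrate over the times, using Dirichlet's integral
$$\int_{\Delta_k(t)}\frac{dt_1\cdots dt_k}{\sqrt{s_0s_1\cdots s_k}}=\frac{\pi^{(k+1)/2}\,t^{(k-1)/2}}{\Gamma((k+1)/2)}.$$
This gives
\begin{equation}\label{sum}
\|R_k\|^2\le\int_{\Delta_k(t)}n^{2k}G_k\,dt_1\cdots dt_k=\frac{\sqrt\pi\,(n^5t/2)^{k/2}}{\Gamma((k+1)/2)},
\end{equation}
which is \eqref{bound}. By the It\^o isometry, the multiple integrals in \eqref{Z} are orthogonal in $L^2(W)$ and the $k$th has second moment $\|R_k\|^2$. The right-hand side of \eqref{sum} is summable in $k$, so the series converges in $L^2(W)$.\qed

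\section{On the dependence on the endpoints}\label{ends}

For $\x,\y\in\Lambda_n$, let $Y_n(t,\x,\y)$ be the series in parentheses in \eqref{Z}, formed with the correlation functions of the bridges from $\x$ to $\y$. Section~\ref{pf} shows that it converges in $L^2(W)$. The extended partition functions of~\cite{ow} are
$$K_n(t,\x,\y)=\det[p(t,x^i,y^j)]_{i,j=1}^n\,Y_n(t,\x,\y),\qquad M_n(t,\x,\y)=q(t,\x,\y)\,Y_n(t,\x,\y).$$

\begin{cor}\label{moment}
For all $t>0$ and $\x,\y\in\Lambda_n$,
$$\E\,Y_n(t,\x,\y)^2\le1+\sqrt{2\pi n^5t}\;e^{n^5t/2}.$$
\end{cor}

\begin{proof}
Sum \eqref{bound} over $k$, putting $\lambda=(n^5t/2)^{1/2}$ in the Mittag-Leffler identity
$$\sum_{k=1}^\infty\frac{\lambda^k}{\Gamma((k+1)/2)}=\lambda e^{\lambda^2}(1+\operatorname{erf}\lambda),$$
and use $\operatorname{erf}\lambda\le1$.
\end{proof}

Since $q(t,\cdot,\cdot)$ is bounded, this implies the estimate
$$\E\,K_n(t,\x,\y)^2\le d_t\det[p(t,x^i,y^j)]_{i,j=1}^n\,h(\x)h(\y)$$
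of~\cite[Proposition 5.2]{ow}, with $d_t$ independent of $\x$ and $\y$. Our last result recovers the continuity statement of~\cite[Lemma 6.1]{ow}.

\begin{cor}\label{cty}
For each $t>0$, the map $(\x,\y)\mapsto M_n(t,\x,\y)$ is continuous from $\Lambda_n\times\Lambda_n$ to $L^2(W)$.
\end{cor}

\begin{proof}
As $q$ is continuous, it is enough to consider $Y_n$. Let $(\x',\y')\to(\x,\y)$ along a sequence, and use primes for the corresponding densities and correlation functions. For fixed $k$ and $t_1,\ldots,t_k$, the probability densities $f'$ given by \eqref{f} converge pointwise to $f$. By Scheff\'e's lemma, $\varepsilon:=\int_{\Lambda_n^k}|f'-f|$ tends to zero.

Passing to marginals does not increase the $L^1$ distance, so $\int_{\R^k}|R_k'-R_k|\,dv\le n^k\varepsilon$. Also $|R_k'-R_k|\le n^kG_k$, by \eqref{sup}. Therefore
$$\int_{\R^k}(R_k'-R_k)^2\,dv\le n^{2k}G_k\,\varepsilon.$$
Now $\varepsilon\le2$, and $\sum_k\int_{\Delta_k(t)}n^{2k}G_k\,dt_1\cdots dt_k<\infty$ by \eqref{sum}. Dominated convergence gives
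$$\E\,|Y_n(t,\x',\y')-Y_n(t,\x,\y)|^2=\sum_{k=1}^\infty\|R_k'-R_k\|^2\to0,$$
as required.
\end{proof}

\end{document}
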